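# Spin precession beyond the geodesic approximation in general stationary and axisymmetric spacetimes

Claude

*Autonomous unpublished manuscript*

## Abstract

We compute the spin precession of a test body moving near the equatorial plane of an arbitrary reflection-symmetric, stationary and axisymmetric spacetime. The Mathisson-Papapetrou-Dixon equations are used with a spin-induced quadrupole of arbitrary strength $\kappa$. No expansion is made in the field strength, the eccentricity or the tilt of the spin. At leading order in the spin, the precession angle is a single integral of the metric functions. We then obtain the first correction due to the body's own spin. It is proportional to the spin component normal to the plane and, away from resonances, gives the precession phase with error $\mathcal O(\epsilon)$ over $\mathcal O(1/\epsilon)$ orbits, where $\epsilon$ measures the spin. Part of the correction comes from a forced oscillation of the orbit out of the plane, and can have poles where the precession and vertical frequencies resonate. In static spherically symmetric and Kerr-Newman spacetimes the poles are absent and the whole correction is an explicit quadrature.

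## I. Introduction

A gyroscope carried around a massive body does not return to its initial orientation. In the usual description of this effect, the gyroscope follows a geodesic and its spin is parallel transported. This is only the first term of an expansion in the spin. The spin also deflects the orbit, and it flattens the body so that the tidal field exerts a torque. Both effects are governed by the Mathisson-Papapetrou-Dixon (MPD) equations [2], and both accumulate over the many orbits of a compact object around a massive black hole (BH).

The geodesic precession is known for circular orbits in general stationary and axisymmetric (SAS) spacetimes [3], and for non-circular orbits in the Kerr spacetime [4,5]. The MPD equations have been solved to linear order in the spin in static spherically symmetric spacetimes [6], in Kerr [7–9], and wherever both geodesic motion and parallel transport separate [10]. At that order the precession frequency still has its geodesic value.

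Its first correction requires the terms quadratic in the spin. These have been studied for aligned spins, which do not precess [11,12], and in the post-Newtonian (PN) approximation [13]. In strong fields, Hinderer et al. [14] obtained the precession frequencies of a test BH on a nearly circular equatorial Kerr orbit. First integrals at this order and beyond are known for test BHs in Kerr and related spacetimes with Killing-Yano symmetry [15].

The closest work for general SAS spacetimes is that of Xu and Jia [1]. They found the precession of a small spin on circular orbits, and a PN series for eccentric orbits when the spin lies in the orbital plane. Neither result depends on the spin magnitude.

This paper improves on these results in two steps. First, we replace both cases of Ref. [1] by one exact integral, Eqs. (15) and (16). Second, we derive the correction of first order in the spin, Eqs. (26) and (27), which is our main result. It needs no hidden symmetry and holds for any eccentricity, tilt and $\kappa$. To our knowledge it has not been given before for eccentric strong-field orbits, even in Kerr. We also show that the exactly planar motion assumed in Sec. IV of Ref. [1] exists only in exceptional cases.

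Section II derives the equations of motion near the equatorial plane. Section III solves them at leading order. Section IV gives the spin correction and evaluates it in spherical and Kerr-Newman (KN) spacetimes. Section V estimates its size and Sec. VI concludes. We use $G=c=1$ and the signature $(-,+,+,+)$.

## II. Motion of spinning particles near the equatorial plane

We assume that the spacetime is symmetric under reflection in its equatorial plane. In the notation of Ref. [1], the metric induced on this plane is

$$
h_{ij}dx^idx^j=-g_A\,dt^2+g_B\,dt\,d\varphi+g_C\,d\varphi^2+g_D\,dr^2 . \tag{1}
$$

The coefficients depend only on $r$, and a prime denotes $d/dr$. We work where $g_D>0$ and $\rho^2\equiv g_Ag_C+g_B^2/4>0$.

Let $z$ be the signed proper distance from the plane. In Gaussian normal coordinates,

$$
ds^2=dz^2+\left[h_{ij}-z^2\mathcal R_{ij}+\mathcal O(z^4)\right]dx^idx^j,\qquad \mathcal R_{ij}=R_{izjz}\big|_{z=0}. \tag{2}
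$$

By the Gauss equation, $\mathcal R_{ij}=R_{ij}-{}^{(3)}R_{ij}$, so in vacuum it is fixed by Eq. (1). Up to $\mathcal O(z^2)$, the nonzero Christoffel symbols are those of $h_{ij}$ together with

$$
\Gamma^z_{ij}=z\mathcal R_{ij},\qquad \Gamma^i_{zj}=-z\mathcal R^i{}_j . \tag{3}
$$

The MPD equations at quadrupole order are

$$
\frac{DP^\mu}{d\tau}=-\frac12R^\mu{}_{\nu\alpha\beta}u^\nu S^{\alpha\beta}-\frac16J^{\alpha\beta\gamma\delta}\nabla^\mu R_{\alpha\beta\gamma\delta}, \tag{4a}
$$

$$
\frac{DS^{\mu\nu}}{d\tau}=2P^{[\mu}u^{\nu]}+\frac43J^{\alpha\beta\gamma[\mu}R^{\nu]}{}_{\gamma\alpha\beta}. \tag{4b}
$$

We impose the Tulczyjew condition $S^{\mu\nu}P_\nu=0$ and write $P^\mu=mU^\mu$ with $U^2=-1$. The spin vector per unit mass $s^\mu$ is defined by $S^{12}=ms^3$ and its cyclic permutations in the rest frame of $U$. The spin-induced quadrupole is

$$
J^{\alpha\beta\gamma\delta}=3\kappa m\,U^{[\alpha}q^{\beta][\gamma}U^{\delta]},\qquad q^{\alpha\beta}=s^\alpha s^\beta-\tfrac13s^2\left(g^{\alpha\beta}+U^\alpha U^\beta\right). \tag{5}
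$$

A BH has $\kappa=1$, and the pole-dipole particle of Ref. [1] has $\kappa=0$.

We use three standard facts, all given in Sec. II of Ref. [12]. The four-velocity is $u=U+\mathcal O(s^2)$. The quantity $m-\frac16J^{\alpha\beta\gamma\delta}R_{\alpha\beta\gamma\delta}$ changes at a rate $\mathcal O(s^3)$. For every Killing vector $\xi$, the charge

$$
P^\mu\xi_\mu+\tfrac12S^{\mu\nu}\nabla_\mu\xi_\nu \tag{6}
$$

is conserved. The charges of $\partial_t$ and $\partial_\varphi$, divided by the initial mass, are denoted $-E$ and $L$.

Projecting Eqs. (4) orthogonally to $U$ removes the term $P^{[\mu}u^{\nu]}$ and gives

$$
F^\mu\equiv\frac{DU^\mu}{d\tau}=-\frac{1}{2m}R^\mu{}_{\nu\alpha\beta}U^\nu S^{\alpha\beta}+\mathcal O(s^2),\qquad
\Big(\frac{Ds}{d\tau}\Big)_\perp=\kappa\, s\times(\mathcal E\cdot s)+\mathcal O(s^3), \tag{7}
$$

where $\mathcal E_{\mu\nu}=R_{\mu\alpha\nu\beta}U^\alpha U^\beta$ is the tidal tensor.

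We now take $|s|$, $z$ and $U^z$ to be $\mathcal O(\epsilon)$ in units of the orbital scale. The direction of $s$ is arbitrary. Along the projection of the worldline onto the plane, complete $U$ to a positively oriented orthonormal frame $(U,e_1,e_2)$ of $h_{ij}$. Define

$$
w=e_2\cdot\frac{De_1}{d\tau},\qquad \sigma=s\cdot(e_1+ie_2),\qquad s_\parallel=s^z,\qquad b=\mathcal R(U,e_1+ie_2). \tag{8}
$$

Thus $w$ is the rotation rate of the frame, $\sigma$ is the spin in the plane, and $s_\parallel$ is the spin parallel to the symmetry axis.

Curvature components with an odd number of $z$ indices vanish on the plane. With a dot denoting $d/d\tau$, the first of Eqs. (7) therefore splits into

$$
F_a=-s_\parallel R(e_a,U,e_1,e_2)+\mathcal O(\epsilon^2),\qquad a=1,2, \tag{9a}
$$

$$
\ddot z+\mathcal E_{zz}z=\operatorname{Im}(b\bar\sigma)+\mathcal O(\epsilon^2). \tag{9b}
$$

For the second of Eqs. (7), the condition $s\cdot U=0$ gives $s^i=s_ae_a^i+s_\parallel U^zU^i+\mathcal O(\epsilon^3)$. The derivative of the term along $U^i$ has components of only $\mathcal O(\epsilon^3)$ along $e_a$. The Christoffel symbols (3) add $-zs_\parallel b$ to the $e_1+ie_2$ component of $Ds/d\tau$, and $z\operatorname{Re}(b\bar\sigma)$ to its $z$ component. Hence

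$$
\dot\sigma=-iw\sigma+s_\parallel\left[bz+i\kappa\left(q_0\sigma+q_2\bar\sigma\right)\right]+\mathcal O(\epsilon^3), \tag{9c}
$$

$$
\dot s_\parallel=-z\operatorname{Re}(b\bar\sigma)+\kappa\operatorname{Im}(q_2\bar\sigma^2)+\mathcal O(\epsilon^3). \tag{9d}
$$

The torque has been written in terms of

$$
q_0=\tfrac12(\mathcal E_{11}+\mathcal E_{22})-\mathcal E_{zz}=\tfrac12\left(R_{UU}-3\mathcal E_{zz}\right),\qquad q_2=\tfrac12(\mathcal E_{11}-\mathcal E_{22})+i\mathcal E_{12}, \tag{10}
$$

with $R_{UU}=R_{\mu\nu}U^\mu U^\nu$.

## III. Leading order in the spin

### A. General treatment

At leading order, Eq. (9c) reads $\dot\sigma=-iw\sigma$. We therefore need a frame in which $w$ is a known function of $r$. Marck [4] built such a frame from the Killing-Yano tensor of Kerr. In the equatorial plane the two Killing vectors are enough.

Let $d\ell=\sqrt{g_D}\,dr$ and $n=\partial_\ell$. The surfaces of constant $r$ have extrinsic curvature

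$$
k_{IJ}=\tfrac12\partial_\ell h_{IJ},\qquad I,J\in\{t,\varphi\}. \tag{11}
$$

Write

$$
U=\gamma V+\dot\ell\,n,\qquad \gamma^2=1+\dot\ell^2,\qquad e_1=\frac{n+\dot\ell\,U}{\gamma}=\dot\ell\,V+\gamma n, \tag{12}
$$

where $V$ is a unit timelike vector in the $(t,\varphi)$ plane. Take $e_2$ to be the unit vector orthogonal to $V$ in that plane. At a turning point, $e_1$ is the radial direction. Since $e_2$ is orthogonal to $n$ and $U$, and $\nabla_nn=0$, differentiating $e_1$ gives

$$
w=k(V,e_2)+\frac{\dot\ell}{\gamma}F_2 . \tag{13}
$$

On a geodesic $F=0$, and $\gamma V$ equals the vector $\Pi$ with covariant components $(-E,L)$. The Killing vector $K=L\partial_t+E\partial_\varphi$ is orthogonal to $\Pi$, so $e_2$ is parallel to $K$. Explicitly,

$$
\Pi=\frac{(2g_CE+g_BL)\,\partial_t+(2g_AL-g_BE)\,\partial_\varphi}{2\rho^2},\qquad
\gamma_0^2\equiv-\Pi^2=\frac{K^2}{\rho^2}=\frac{g_CE^2+g_BEL-g_AL^2}{\rho^2}. \tag{14}
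$$

With hats denoting unit vectors, Eq. (13) becomes $w=w_0\equiv k(\hat\Pi,\hat K)$, that is,

$$
w_0=\frac{L^2(g_Ag_B'-g_A'g_B)+2EL(g_Ag_C'-g_A'g_C)+E^2(g_B'g_C-g_Bg_C')}{4\rho\sqrt{g_D}\,\left(g_CE^2+g_BEL-g_AL^2\right)}. \tag{15}
$$

The spin is then $\sigma=\sigma_0e^{-i\psi}$ with $\psi=\int_0^\tau w_0\,d\tau$, and $s_\parallel$ is constant. This holds on bound and unbound geodesics alike. On a bound geodesic with turning points $r_-<r_+$, the spin turns backwards relative to the radial direction by

$$
\Psi_0=2\int_{r_-}^{r_+}\frac{w_0\sqrt{g_D}\,dr}{\sqrt{\gamma_0^2-1}} \tag{16}
$$

in each radial period. The spin transport studied in Ref. [1] is thus solvable by one quadrature for every metric (1).

### B. Condition for planar motion

Section IV of Ref. [1] considers a pole-dipole particle of arbitrary spin magnitude with $z=P^z=s_\parallel=0$ at all times. In that case $S^{\mu\nu}$ has only $iz$ components, so the force along the plane vanishes by parity. The normal force must also vanish, because $P^z\equiv0$. Thus $DP/d\tau=0$, and differentiating the Tulczyjew condition gives $u=U$.

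The orbit is therefore a geodesic with parallel-transported spin, as found in Ref. [1]. However, the vanishing of the normal force is an additional constraint, which reads exactly

$$
\operatorname{Im}(b\bar\sigma)=0\quad\text{for all }\tau. \tag{17}
$$

It requires $be^{i\psi}$ to stay on a fixed line through the origin of the complex plane. This fails on generic KN orbits, as shown in Sec. IV E. The body then oscillates about the plane, as is known in spherical spacetimes and in Kerr [6,7,9]. This oscillation feeds back on the spin through the term $s_\parallel bz$ in Eq. (9c).

## IV. First correction in the spin

### A. General treatment

We first find the projected orbit. The Killing vectors satisfy $\nabla_i(\partial_I)_j=n_ik_{Ij}-k_{Ii}n_j$ on the plane, so Eq. (6) gives

$$
\Pi_I=\gamma V_I+s_\parallel\gamma\,k_{IJ}e_2^J+\mathcal O(\epsilon^2).
$$

Set $k_{00}=k(\hat\Pi,\hat\Pi)$ and $k_{22}=k(\hat K,\hat K)$. Then $k\hat K=-w_0\hat\Pi+k_{22}\hat K$, and to first order

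$$
\gamma=\gamma_0(1+s_\parallel w_0),\qquad V=\hat\Pi-s_\parallel k_{22}\hat K,\qquad e_2=\hat K-s_\parallel k_{22}\hat\Pi . \tag{18}
$$

The orbit therefore obeys

$$
g_D\dot r^2=\gamma_0^2(1+2s_\parallel w_0)-1,\qquad \dot x^I=(1+s_\parallel w_0)\Pi^I-\frac{s_\parallel k_{22}}{\rho}K^I . \tag{19}
$$

Next we evaluate Eq. (13). The component $R(e_2,V,e_2,n)$ vanishes because the metric (1) is invariant under $(t,\varphi)\to(-t,-\varphi)$. Equations (9a) and (12) then give

$$
F_2=s_\parallel\gamma\dot\ell\,\left[R(e_2,V,e_2,V)+R(e_2,n,e_2,n)\right].
$$

The surfaces of constant $r$ are flat, so the Gauss equation makes the first curvature term $w_0^2-k_{00}k_{22}$. The second follows from $R_{InJn}=k_{IM}k^M{}_J-\partial_\ell k_{IJ}$ and equals $k_{22}^2-w_0^2-\hat K^I\hat K^J\partial_\ell k_{IJ}$. Combining these with Eq. (18), we find

$$
w=w_0+s_\parallel w_1,\qquad
w_1=(\gamma_0^2-1)\left[k_{22}(k_{22}-k_{00})-\hat K^I\hat K^J\partial_\ell k_{IJ}\right]-k_{22}(k_{00}+k_{22}). \tag{20}
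$$

### B. Vertical motion

Fix a bound equatorial geodesic with constants $(E,L)$, simple turning points $r_\pm$ and proper radial period $\mathcal T$. Let $\tau=0$ at the periapsis $r_-$. With $\sigma=\sigma_0e^{-i\psi}$, Eq. (9b) becomes a forced Hill equation,

$$
\ddot z+\mathcal E_{zz}z=\operatorname{Im}(\bar\sigma_0\beta),\qquad \beta\equiv be^{i\psi},\qquad \beta(\tau+\mathcal T)=e^{i\Psi_0}\beta(\tau). \tag{21}
$$

We assume that the geodesic is vertically stable. This means that the homogeneous equation has a solution with $\eta(\tau+\mathcal T)=e^{i\Theta}\eta(\tau)$, $\Theta$ real, normalized by $\operatorname{Im}(\bar\eta\dot\eta)=1$. We also assume the nonresonance conditions

$$
e^{i(\Psi_0\pm\Theta)}\ne1,\qquad e^{2i\Psi_0}\ne1 . \tag{22}
$$

The products $\eta\beta$ and $\bar\eta\beta$ have the Fourier expansions

$$
\eta\beta=\sum_{l}c_l^+e^{i\nu_l^+\tau},\qquad \bar\eta\beta=\sum_{l}c_l^-e^{i\nu_l^-\tau},\qquad \nu_l^\pm=\frac{\Psi_0\pm\Theta+2\pi l}{\mathcal T}. \tag{23}
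$$

By variation of constants, the unique solution of $\ddot\zeta+\mathcal E_{zz}\zeta=\beta$ with $\zeta(\tau+\mathcal T)=e^{i\Psi_0}\zeta(\tau)$ is

$$
\zeta=\frac12\sum_l\left(\bar\eta\,\frac{c_l^+}{\nu_l^+}e^{i\nu_l^+\tau}-\eta\,\frac{c_l^-}{\nu_l^-}e^{i\nu_l^-\tau}\right). \tag{24}
$$

The general vertical motion is $z=\operatorname{Im}(\bar\sigma_0\zeta+B\eta)$, where $B$ is a complex constant. It affects the precession through the real number

$$
\mathcal V\equiv\int_0^{\mathcal T}\bar\zeta\beta\,d\tau=\frac{\mathcal T}{2}\sum_l\left(\frac{|c_l^+|^2}{\nu_l^+}-\frac{|c_l^-|^2}{\nu_l^-}\right). \tag{25}
$$

### C. Precession between two periapsides

Insert this vertical motion into Eq. (9c) and integrate over one period. The terms proportional to $\sigma_0$ rotate the spin forwards by $s_\parallel(\mathcal V/2+\kappa\int q_0\,d\tau)$. The backward rotation relative to the radial direction is therefore

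$$
\boxed{\;\Psi=2\int\frac{(w_0+s_\parallel w_1)\sqrt{g_D}\,dr}{\sqrt{\gamma_0^2(1+2s_\parallel w_0)-1}}-\frac{s_\parallel}{2}\mathcal V+\frac{\kappa s_\parallel}{2}\int_0^{\mathcal T}\left(3\mathcal E_{zz}-R_{UU}\right)d\tau\;} \tag{26}
$$

The first integral runs between the zeros of its denominator near $r_\pm$. The other two terms are evaluated on the geodesic. Let $\Phi=\oint\dot\varphi\,d\tau$ be the azimuthal advance per radial period computed from Eq. (19).

Appendix A shows that all remaining terms only oscillate, and proves the following statement.

*Let the reference geodesic be vertically stable and satisfy Eq. (22), and fix $\kappa$ and $C>0$. Consider any solution of Eqs. (4) with constants $(E,L)$ that starts at a periapsis near $r_-$ with $|s|,|z|,|U^z|\le\epsilon$. If $\epsilon$ is small enough, then at the $N$th periapsis, uniformly for $N\le C/\epsilon$,*

$$
\sigma_N=\sigma_0e^{-iN\Psi}+\mathcal O(\epsilon^2),\qquad s_{\parallel N}=s_{\parallel0}+\mathcal O(\epsilon^2),\qquad \varphi_N=\varphi_0+N\Phi+\mathcal O(\epsilon). \tag{27}
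$$

*Here $\Psi$ and $\Phi$ are evaluated at $s_{\parallel0}$, and $z$ remains $\mathcal O(\epsilon)$ throughout.*

The precession angle per radial period relative to a fixed distant direction is thus $\Delta\alpha=\Phi-\Psi$.

Three consequences follow. First, over $\mathcal O(1/\epsilon)$ orbits the correction contributes a phase of order one, while the phase error in Eq. (27) is $\mathcal O(\epsilon)$ when $|\sigma_0|\sim\epsilon$.

Second, the correction is linear in $s_\parallel$ and independent of $\sigma_0$ and $B$. For a spin lying in the plane it vanishes. The geodesic angle used for that case in Ref. [1] is then accurate through first order, although the orbit is not planar.

Third, $\mathcal V$ diverges when some $\nu_l^\pm\to0$ with $c_l^\pm\neq0$. At such a resonance the forced solution of Eq. (21) grows linearly in $\tau$, and the expansion in the spin fails. In the circular limit,

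$$
\mathcal V/\mathcal T=|b|^2/(\mathcal E_{zz}-w_0^2),
$$

so the pole lies where the precession frequency equals the vertical epicyclic frequency.

### D. Static spherically symmetric spacetimes

Let $g_B=0$ and $g_C=r^2$ in a spherically symmetric spacetime, and let $L\ne0$. As in Ref. [6], the vertical motion follows from angular momentum conservation.

The two rotations that tilt the plane combine into a complex Killing vector $\eta_0\partial_z-z\nabla^i\eta_0\,\partial_i+\mathcal O(z^2)$, with $\eta_0=re^{i\varphi}$. To first order, its charge (6) per unit mass is

$$
\eta_0\dot z-z\dot\eta_0+s_1e_2(\eta_0)-s_2e_1(\eta_0).
$$

Choose the initial $z$ and $\dot z$ so that this charge vanishes. Dividing by $\eta_0$ and taking the imaginary part gives $z\dot\varphi=s_1e_2(\varphi)-s_2e_1(\varphi)$. Hence

$$
\zeta=e^{i\psi}\,[e_1(\varphi)+ie_2(\varphi)]/\dot\varphi .
$$

Since $\sum_ae_a(\varphi)\,e_a=\nabla\varphi+\dot\varphi\,U$, we have $\operatorname{Re}(\bar\zeta\beta)=\mathcal E_{zz}+\mathcal R^\varphi{}_\varphi$. Therefore

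$$
\mathcal V=\int_0^{\mathcal T}\left(\mathcal E_{zz}+\frac{1-1/g_D}{r^2}\right)d\tau . \tag{28}
$$

There are no poles, and Eq. (26) is a pure quadrature. Any orbit can be rotated to start in the equatorial plane, so this extends the precession angle of Ref. [6] by one order in the spin.

### E. Spin precession in KN spacetime

With $\tilde t=t-a\varphi$, the equatorial KN metric is

$$
-g_A\,d\tilde t^2-2a\,d\tilde t\,d\varphi+r^2d\varphi^2+\frac{r^2}{\Delta}dr^2,\qquad g_A=1-\frac{2M}{r}+\frac{Q^2}{r^2},\qquad \Delta=r^2g_A+a^2 . \tag{29}
$$

The test body is neutral. In Boyer-Lindquist coordinates let $\xi=\partial_\varphi+a\partial_t$, so that $\xi^2=r^2$ and $\xi\cdot\partial_t=-a$. In terms of the volume form $\varepsilon=r\,d\tilde t\wedge dr\wedge d\varphi$, Eq. (29) gives

$$
\nabla_i\xi_j=\varepsilon_{kij}(\partial_t)^k,\qquad \nabla_i(\partial_t)_j=\mathcal D\,\varepsilon_{kij}\xi^k,\qquad \mathcal D=\frac{g_A'}{2r}. \tag{30}
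$$

We also need the curvature in Carter's tetrad [16], whose azimuthal leg is $\hat\xi$. On the plane its independent nonzero components are

$$
R_{0n0n}=\mathcal N\equiv\frac{g_A''}{2},\qquad R_{\xi z\xi z}=\mathcal G\equiv\frac{1-g_A}{r^2},\qquad R_{0\xi0\xi}=R_{0z0z}=-R_{n\xi n\xi}=-R_{nznz}=\mathcal D. \tag{31}
$$

They are invariant under boosts in the $(0,n)$ plane.

Define $y=\xi\cdot U$, $\tilde E=-\partial_t\cdot U$ and $W=\sqrt{r^2+y^2}$. Equations (6) and (30), together with $U^2=-1$, give to first order

$$
y=L-(a+s_\parallel)E,\qquad \tilde E=E-s_\parallel\mathcal Dy, \tag{32a}
$$

$$
\dot W^2=\frac{r^2\dot r^2}{W^2}=\tilde E^2-g_A-\frac{(a+y\tilde E)^2}{W^2},\qquad \dot\varphi=\frac{g_Ay+a\tilde E}{\Delta}. \tag{32b}
$$

It is now convenient to use Marck's frame, in which $e_2=(\xi+yU)/W$. This vector agrees with the earlier $e_2$ at the turning points. It is never orthogonal to it, because two spacelike vectors in the $(t,\varphi)$ plane cannot be orthogonal. The change of frame therefore alters neither $\oint w\,d\tau$ nor $\beta$.

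Equations (9a) and (31) give $F_1=s_\parallel(\mathcal D-\mathcal N)yW/r^2$. Equation (30) gives $U^ie_1^j\nabla_i\xi_j=\partial_t\cdot e_2=-(a+y\tilde E)/W$. Using $w=-e_1\cdot De_2/d\tau$ and Eq. (31), we obtain

$$
w=\frac{a+y\tilde E}{W^2}-s_\parallel(\mathcal D-\mathcal N)\frac{y^2}{r^2},\qquad b=i(\mathcal D+\mathcal G)\frac{yW}{r^2}, \tag{33a}
$$

$$
\mathcal E_{zz}=\mathcal D+(\mathcal D+\mathcal G)\frac{y^2}{r^2},\qquad R_{UU}=\frac{Q^2}{r^4}\left(1+\frac{2y^2}{r^2}\right). \tag{33b}
$$

In particular, the planarity condition (17) can hold on a non-circular orbit only if $y=0$ or $a+yE=0$.

On a geodesic $W^2w$ is constant, and differentiating Eq. (32b) gives $\ddot W=(w^2-\mathcal D)W$. Hence $X=We^{i\psi}$ obeys $\ddot X+\mathcal DX=0$. It follows from Eqs. (33) that

$$
\zeta=\frac{iW}{y}e^{i\psi},\qquad \bar\zeta\beta=(\mathcal D+\mathcal G)\frac{W^2}{r^2}. \tag{34}
$$

The value $y=0$ is excluded by Eq. (22), since $X$ would then solve the homogeneous Hill equation. For $Q=0$ the vertical motion was solved in Ref. [9]. Again $\mathcal V$ has no poles.

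Substituting Eqs. (33) and (34) into Eq. (26) yields

$$
\Psi_{\rm KN}=\oint d\tau\left\{\frac{a+y\tilde E}{r^2+y^2}+\frac{3(\kappa-1)s_\parallel M}{2r^3}\left(1+\frac{3y^2}{r^2}\right)+\frac{s_\parallel Q^2}{r^4}\left[1-2\kappa+(5-4\kappa)\frac{y^2}{r^2}\right]\right\}, \tag{35}
$$

where the integral is taken along the orbit (32). At $s_\parallel=Q=0$ this is the known Kerr result [4,5]. For a test BH in Kerr only the first term survives. The acceleration term in $w$, the vertical motion and the quadrupole torque then cancel at every point of the orbit.

In the circular limit, let $\Omega=d\varphi/dt$ and $\omega=d\varphi/d\tilde t=\Omega/(1-a\Omega)>0$. Retrograde orbits have $a<0$. With $Z^2=g_A+2a\omega-r^2\omega^2$, one has

$$
\dot\varphi=\omega/Z,\qquad y=(r^2\omega-a)/Z,\qquad \tilde E=(g_A+a\omega)/Z .
$$

Thus $W^2=\Delta/Z^2$ and $a+y\tilde E=\omega\Delta/Z^2$, so the first term of Eq. (35) equals $\omega$. Geodesics satisfy $\partial_rZ=0$, that is $\omega^2=\mathcal D$, and have

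$$
(\Psi/\Phi)^2=Z^2=1-\frac{3M}{r}+\frac{2Q^2+2a\sqrt{Mr-Q^2}}{r^2}.
$$

Equation (42) of Ref. [1] has $Q^2$ in place of $2Q^2$. The coefficient found here is the one that makes $Z$ vanish on the Reissner-Nordström photon sphere.

Because $\partial_rZ=0$, the spin-induced shift of the radius at fixed $\Omega$ does not change $Z$ at first order. In Kerr, with $v=(M\omega)^{1/3}$ and $\hat a=a/M$, we get

$$
\frac{\Psi}{\Phi}=\sqrt{1-3v^2+2\hat av^3}+\frac{3(\kappa-1)s_\parallel}{2M}\,\frac{v^3\left(1-4\hat av^3+3\hat a^2v^4\right)}{\sqrt{1-3v^2+2\hat av^3}} . \tag{36}
$$

At fixed orbital frequency the correction is proportional to $\kappa-1$. The case $\kappa=1$ is the setting of Ref. [14].

For eccentric Schwarzschild orbits, Eq. (32b) gives, with $\mu=M(1-s_\parallel E/y)$,

$$
\left(\frac{d}{d\varphi}\frac1r\right)^2=\frac{E^2-1+2M/r}{y^2}-\frac1{r^2}+\frac{2\mu}{r^3}.
$$

Set $r=p/(1+e\cos\vartheta)$, so that $p$ and $e$ refer to the actual worldline. Matching the roots of this cubic in $1/r$ gives

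$$
\frac{M}{y^2}=\frac1p-\frac{\mu(3+e^2)}{p^2},\qquad 1-E^2=\frac{y^2(1-e^2)}{p^2}\left(1-\frac{4\mu}{p}\right),
$$

and the precession angle becomes

$$
\Delta\alpha=\int_0^{2\pi}\left[1-\frac{E-s_\parallel My/r^3}{1+y^2/r^2}-\frac{3(\kappa-1)s_\parallel M}{2yr}\left(1+\frac{3y^2}{r^2}\right)\right]\frac{d\vartheta}{\sqrt{1-2\mu(3+e\cos\vartheta)/p}} . \tag{37}
$$

Its part linear in the spin is expanded for large $p$ in Appendix B:

$$
\Delta\alpha^{(1)}=-\frac{3\pi s_\parallel\sqrt M}{p^{3/2}}\left\{\kappa-1+\frac Mp\left[\frac92(\kappa-1)(1+e^2)+2(2+e^2)\right]+\mathcal O(p^{-2})\right\}. \tag{38}
$$

The leading term provides an independent check. In the test-body limit of the PN equations [13], the spin turns about the total angular momentum at the mean rate $\frac32M\langle r^{-3}\rangle(L_{\rm orb}+s_\parallel-\kappa s_\parallel)$. Since $\oint r^{-3}dt=2\pi/\sqrt{Mp^3}$, this reproduces the first term of Eq. (38).

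## V. Astrophysical applications

The correction (38) enters at order $p^{-3/2}$, like the Lense-Thirring contribution $-2\pi a\sqrt M/p^{3/2}$ to $\Delta\alpha$. Their ratio is $3(\kappa-1)s_\parallel/(2a)$.

For a compact body of mass $m$, write $s_\parallel=\chi_\parallel m$. On a circular Schwarzschild orbit with $v^2=1/10$, Eq. (36) changes the precession angle by $-0.36\,(\kappa-1)\chi_\parallel\,m/M$ rad per orbit. Neutron stars have $\kappa\approx4$ to $8$ [12]. For $\kappa=5$ and $\chi_\parallel=0.3$, the lag reaches about $0.4$ rad after $M/m$ orbits. The self-force correction [17] is of the same order in $m/M$ and must be added separately.

The cancellation at $\kappa=1$ also depends on the central object, as a weak-field estimate shows. Suppose its quadrupole is $J_2R^2=a^2+\delta q$, where $\delta q=0$ for Kerr. For a distant circular orbit, Eqs. (33) give $|b|\simeq3M|y|/r^4$ and $\mathcal E_{zz}-w_0^2=3My^2/r^5$ in Kerr, with $y\simeq\sqrt{Mr}-a$. The excess Newtonian quadrupole adds $3M\delta q/r^5$ to the latter. The spin correction to the precession rate is then approximately

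$$
\frac{3Ms_\parallel}{2r^3}\left(\frac{y^2}{y^2+\delta q}-\kappa\right). \tag{39}
$$

For a test BH this leading term measures the departure from the Kerr quadrupole. For a sufficiently prolate source it has the pole described in Sec. IV C.

## VI. Conclusions and discussions

We have obtained the spin precession angle in general reflection-symmetric SAS spacetimes through first order in the body's own spin. The leading term is the quadrature (16). The corrected angle is Eq. (26), with the long-time error bound (27). It reduces to explicit integrals in all static spherically symmetric spacetimes, through Eq. (28), and in the KN spacetime, Eq. (35).

The result has three limits. The orbit must stay within $\mathcal O(s)$ of the equatorial plane, which is no restriction only under spherical symmetry. The resonant orbits excluded by Eq. (22) need a separate, nonlinear treatment. Finally, the body is modeled by Eqs. (4) and (5), so tidal deformation, self-force and any independent coupling to the Ricci tensor are omitted. The resonances deserve further study, because their poles are absent in KN and would signal a different geometry.

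## Appendix A: Proof of Eq. (27)

We apply the standard normal-form method [18] to the map from one periapsis to the next.

Define a periapsis by $U^r=0$ near $r_-$. Up to translations in $t$ and $\varphi$, the state there is fixed by $Y=(z,U^z,\sigma,s_\parallel)$ and by the two charges divided by the current mass. Indeed, $r$ follows from $U^2=-1$ by the implicit function theorem, because the turning point is simple. For the same reason the flow crosses this section transversally, so the return map is smooth. It fixes $Y=0$ for all nearby values of the charges.

Consider $N\le C/\epsilon$ periods during which the orbit stays near the reference orbit. By Sec. II, the mass changes by a relative amount $\mathcal O(\epsilon^2)$. This changes each step of the map by only $\mathcal O(\epsilon^2|Y|)$. Equation (7) gives $d|s|^2/d\tau=\mathcal O(s^4)$, so $|\sigma|$ and $|s_\parallel|$ remain below $2\epsilon$.

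Replace $(z,U^z)$ by the complex variable $B$ defined by

$$
z=\operatorname{Im}\left[\bar\sigma\zeta(0)+B\eta(0)\right],\qquad U^z=\operatorname{Im}\left[\bar\sigma\dot\zeta(0)+B\dot\eta(0)\right].
$$

This is invertible because $\operatorname{Im}(\bar\eta\dot\eta)=1$. From here on, $\sigma$, $B$ and $s_\parallel$ denote values at the start of a period, and a subscript $+$ denotes values at its end. During the period,

$$
z(\tau)=\operatorname{Im}(\bar\sigma\zeta+B\eta)+\mathcal O(|Y|^2). \tag{A1}
$$

The linear part of the map is therefore $\sigma_+=\lambda\sigma$, $B_+=e^{i\Theta}B$ and $s_{\parallel+}=s_\parallel$, with $\lambda=e^{-i\Psi_0}$.

We first bound $B$. The reflection $z\to-z$ reverses $\sigma$ and $B$ and preserves $s_\parallel$. Every quadratic term in $B_+$ is thus $s_\parallel$ times a term linear in $(\sigma,B)$. For some constant $c$,

$$
|B_+|\le(1+c\epsilon)|B|+c\epsilon^2+c|B|^3 .
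$$

As long as $|B|^2\le\epsilon$, this gives $|B_+|+\epsilon\le(1+2c\epsilon)(|B|+\epsilon)$. By induction, for small $\epsilon$,

$$
|B_N|+\epsilon\le e^{2cC}(|B_0|+\epsilon).
$$

Hence $Y=\mathcal O(\epsilon)$ for all $N\le C/\epsilon$, and the orbit does stay near the reference orbit.

We now compute the quadratic terms for the spin. By Eqs. (9a) and (9d), during one period the projected orbit agrees to $\mathcal O(\epsilon^2)$ with that of a particle with constant aligned spin $s_\parallel$. Thus $\oint w\,d\tau$ equals the first term of Eq. (26), and the azimuth advances by $\Phi$, both up to $\mathcal O(\epsilon^2)$.

Write $\sigma(\tau)=A(\tau)\exp(-i\int_0^\tau w\,d\tau)$. Equation (9c) becomes

$$
\dot A=s_\parallel\left[\beta z+i\kappa\left(q_0\sigma+q_2e^{2i\psi}\bar\sigma\right)\right]+\mathcal O(\epsilon^3),
$$

where the coefficients may be evaluated on the geodesic. By Eq. (A1), the part of $\beta z$ proportional to $\sigma$ is $\frac i2\bar\zeta\beta\,\sigma$. Integrating, and using that $\mathcal V$ is real, we obtain

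$$
\sigma_+=e^{-i\Psi(s_\parallel)}\sigma+s_\parallel\left(a_1\bar\sigma+a_2B+a_3\bar B\right)+\mathcal O(\epsilon^3), \tag{A2}
$$

with $\Psi$ given by Eq. (26) and constants $a_j$ that depend only on the geodesic and $\kappa$.

Similarly, Eq. (9d) becomes

$$
\dot s_\parallel=-\operatorname{Im}(\bar\sigma\zeta+B\eta)\operatorname{Re}(\bar\sigma\beta)+\kappa\operatorname{Im}\left(q_2e^{2i\psi}\bar\sigma^2\right)+\mathcal O(\epsilon^3).
$$

There is no $|B|^2$ term. The coefficient of $|\sigma|^2$ is $\frac12\operatorname{Im}(\bar\zeta\beta)$, whose integral vanishes by Eq. (25). Therefore

$$
s_{\parallel+}=s_\parallel+\operatorname{Re}\left(a_4\sigma^2+a_5\sigma B+a_6\sigma\bar B\right)+\mathcal O(\epsilon^3). \tag{A3}
$$

Define new variables

$$
\tilde\sigma=\sigma+s_\parallel\left(\frac{a_1\bar\sigma}{\lambda-\bar\lambda}+\frac{a_2B}{\lambda-e^{i\Theta}}+\frac{a_3\bar B}{\lambda-e^{-i\Theta}}\right),
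$$

$$
\tilde s=s_\parallel+\operatorname{Re}\left(\frac{a_4\sigma^2}{1-\lambda^2}+\frac{a_5\sigma B}{1-\lambda e^{i\Theta}}+\frac{a_6\sigma\bar B}{1-\lambda e^{-i\Theta}}\right).
$$

All denominators are nonzero by Eq. (22), so these differ from $\sigma$ and $s_\parallel$ by $\mathcal O(\epsilon^2)$. Substituting Eqs. (A2) and (A3) cancels every $a_j$ term and leaves

$$
\tilde\sigma_+=e^{-i\Psi(\tilde s)}\tilde\sigma+\mathcal O(\epsilon^3),\qquad \tilde s_+=\tilde s+\mathcal O(\epsilon^3). \tag{A4}
$$

After $N\le C/\epsilon$ steps, $\tilde s=s_{\parallel0}+\mathcal O(\epsilon^2)$. Replacing $\Psi(\tilde s)$ by $\Psi(s_{\parallel0})$ thus costs only $\mathcal O(\epsilon^3)$ per step. The multiplier has unit modulus, so the errors in $\tilde\sigma$ add up to $\mathcal O(\epsilon^2)$. The errors in the azimuth are $\mathcal O(\epsilon^2)$ per step and add up to $\mathcal O(\epsilon)$. This proves Eq. (27).

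## Appendix B: Large-$p$ expansion of Eq. (37)

Set $M=1$ and $x=e\cos\vartheta$, and let $\langle\cdot\rangle$ denote the average over $\vartheta$.

For $\kappa=1$, the bracket in Eq. (37) is $1-E+y^2/r^2+s_\parallel y/r^3$ to the order needed. Its geodesic value is $[(1-e^2)/2+(1+x)^2]/p$. At fixed $(p,e)$, the spin shifts $\mu$ by $\delta\mu\simeq-s_\parallel p^{-1/2}$, which gives

$$
\delta(1-E)=-\frac{(1-e^2)^2}{2p^2}\delta\mu,\qquad \delta(y^2)=(3+e^2)\,\delta\mu,\qquad \delta\frac{d\varphi}{d\vartheta}=\frac{3+x}{p}\delta\mu .
$$

These three shifts change the averaged integrand by

$$
\frac{\delta\mu}{p^2}\left[-\frac{(1-e^2)^2}{2}+(3+e^2)\left(1+\frac{e^2}{2}\right)+\frac92+e^2\right]=-\frac{s_\parallel}{p^{5/2}}\left(7+\frac92e^2\right).
$$

The explicit term adds $s_\parallel\langle y/r^3\rangle=s_\parallel(1+\frac32e^2)p^{-5/2}$. The sum is $-3(2+e^2)s_\parallel p^{-5/2}$.

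The term proportional to $\kappa-1$ has the average

$$
-\frac{3(\kappa-1)s_\parallel}{2p^{3/2}}\left\langle(1+x)\left[1+\frac1p\left(-\frac{3+e^2}{2}+3+x+3(1+x)^2\right)\right]\right\rangle
=-\frac{3(\kappa-1)s_\parallel}{2p^{3/2}}\left[1+\frac{9(1+e^2)}{2p}\right].
$$

Adding the two results and multiplying by $2\pi$ gives Eq. (38).

## References

[1] S. Xu and J. Jia, *Spin precession in general stationary and axisymmetric spacetimes*, arXiv:2508.02315.

[2] M. Mathisson, Acta Phys. Polon. **6**, 163 (1937); A. Papapetrou, Proc. R. Soc. A **209**, 248 (1951); W. G. Dixon, Proc. R. Soc. A **314**, 499 (1970).

[3] W. Rindler and V. Perlick, Gen. Relativ. Gravit. **22**, 1067 (1990); B. R. Iyer and C. V. Vishveshwara, Phys. Rev. D **48**, 5706 (1993).

[4] J.-A. Marck, Proc. R. Soc. A **385**, 431 (1983).

[5] D. Bini, A. Geralico and R. T. Jantzen, arXiv:1607.08427; M. van de Meent, Class. Quantum Grav. **37**, 145007 (2020).

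[6] V. Witzany and G. A. Piovano, Phys. Rev. Lett. **132**, 171401 (2024), arXiv:2308.00021.

[7] L. V. Drummond and S. A. Hughes, Phys. Rev. D **105**, 124040 (2022).

[8] V. Skoupý and V. Witzany, Phys. Rev. Lett. **134**, 171401 (2025).

[9] G. A. Piovano, Phys. Rev. D **113**, 064024 (2026), arXiv:2510.09597; arXiv:2603.04682.

[10] V. Witzany and V. Skoupý, arXiv:2606.25792.

[11] J. Steinhoff and D. Puetzfeld, Phys. Rev. D **86**, 044033 (2012); M. Rahman, M. Shahzadi, A. Pound and J. Mathews, arXiv:2606.28937; C.-J. Feng and R.-H. Lin, arXiv:2608.29115.

[12] D. Bini, G. Faye and A. Geralico, Phys. Rev. D **92**, 104003 (2015), arXiv:1507.07441.

[13] B. M. Barker and R. F. O'Connell, Phys. Rev. D **12**, 329 (1975); É. Racine, Phys. Rev. D **78**, 044021 (2008); T. Colin, S. Tanay and L. Bernard, arXiv:2603.20031.

[14] T. Hinderer et al., Phys. Rev. D **88**, 084005 (2013).

[15] G. Compère, A. Druart and J. Vines, SciPost Phys. **15**, 226 (2023); P. Ramond, S. Isoyama and A. Druart, arXiv:2601.06416; P. Ramond, arXiv:2611.31200.

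[16] B. Carter, Commun. Math. Phys. **10**, 280 (1968).

[17] S. R. Dolan et al., Phys. Rev. D **89**, 064011 (2014); S. Akcay, D. Dempsey and S. R. Dolan, Class. Quantum Grav. **34**, 084001 (2017).

[18] V. I. Arnold, *Geometrical Methods in the Theory of Ordinary Differential Equations*, 2nd ed. (Springer, 1988).
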